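# Nash Flows over Time in Heavy Traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Nash flows over time with tolls in networks with several commodities. Inflow rates may vary over time, and they may reach or slightly exceed the capacity of the network. We show that, for generic capacities, a network near capacity behaves like a single Vickrey bottleneck. Asymptotically, all queues and travel times are fixed multiples of the queue at this bottleneck, whatever the tolls, and the multiples come from one linear program. This holds for every equilibrium whose queues grow more slowly than a certain linear rate. We prove that such an equilibrium exists and that, with a common sink, every equilibrium qualifies. As a consequence, we determine the heavy-traffic price of anarchy of these equilibria for every $\ell_r$-norm of the travel times with $1\le r<\infty$. For the root mean square it is less than $2$, and this constant is best possible. We also obtain queue bounds below capacity and a limit theorem for networks with several critical bottlenecks.

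## 1 Introduction

Nash flows over time model selfish traffic in a network of Vickrey bottlenecks [Vic69]. Every arc has a transit time and a capacity, and excess inflow waits in a first-in-first-out (FIFO) queue. Each particle foresees the queues it will meet and takes a best path.

For one commodity with constant inflow there is a detailed theory. Equilibria are built from thin flows [KS11, CCL15], which can be computed in strongly polynomial time [CCC+26], and they reach a steady state [CCO22, OSV26]. Tolls were added in [RSV26]. Graf, Ritter and Vargas Koch [GRV26] proved that, strictly below the minimum cut capacity, tolled equilibria have bounded queues that approach the optimal solutions of a dual linear program. They ask what happens at and above capacity.

Road traffic, however, has many origins and destinations, and its demand fluctuates. In this generality equilibria exist [CCL15] but need not be unique [Iry11], and we know of no published description of their queues over long horizons. Demands that fluctuate arbitrarily can make FIFO networks unstable under every choice of routes [AFGZ05]. Even for one commodity, the published constant bounds on the price of anarchy need special topologies or modified capacities [BFA15, CCOo22].

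Queueing theory suggests what to expect near capacity. Laws [Law92] and Kelly and Laws [KL93] argued that, under good dynamic routing, the servers in a critical cut constraint act as one pooled resource. We prove that the selfish route choice in Nash flows over time has this effect.

**Our contributions.** We fix a vector $u$ of rates that the network can carry, and consider inflows that stay close to $u$ up to bursts. If $u$ lies on the boundary of the capacity region, there are nonzero arc lengths $\pi\ge0$ with $\sum_e\nu_e\pi_e=\sum_ku_kd_k$. Here $\nu_e$ is the capacity of arc $e$ and $d_k$ is the $\pi$-distance between the terminals of commodity $k$. For generic capacities, $\pi$ is unique up to scaling.

Let $Z(\theta)$ be the queue at one bottleneck of capacity $\sum_e\nu_e\pi_e$ that receives the inflow of each commodity $k$ with weight $d_k$. We show that, at time $\theta$,

$$\text{waiting time on }e\approx\frac{\pi_e}{\kappa}Z(\theta),\qquad \text{travel time of }k\approx\frac{d_k}{\kappa}Z(\theta),\qquad \kappa=\frac12\Big(\sum_ku_kd_k^2+\sum_e\nu_e\pi_e^2\Big).$$

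The results concern *regular* equilibria, those whose queues have an asymptotic growth rate below a positive constant of the network and $u$. This includes all equilibria with sublinear queues.

- Regular equilibria exist, and with a common sink all equilibria are regular (Theorem 5.2). Strictly below capacity, their queues are bounded by a multiple of the local burst size (Corollary 5.5).
- At a generic boundary point the approximations above hold. For bounded bursts, the workload in the network equals $Z$ up to an additive constant at all times, even in slight overload (Theorem 6.1).
- At such a point, the heavy-traffic price of anarchy has an explicit formula. For the root-mean-square travel time it is below $2$, independently of the network, and this is tight (Theorem 6.2, Example 6.3).
- For random demands, Kingman's formula extends to the whole network (Corollary 6.4).
- With several critical bottlenecks that satisfy a consistency condition, the queues converge along subsequences to a reflected path in a cone (Theorem 5.6).

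The bounds also cover approximate equilibria, and hence bounded tolls that depend on time or on the user. The constants come from compactness and are not explicit. We make no claim about equilibria that are not regular.

**Main challenges and techniques.** With several sinks, there is no common reference time in which an equilibrium can be followed forward. A particle's choice depends on future queues, which depend on particles that have not yet departed.

We therefore study rescaled flows on the whole time axis and prove that they are constant if they are bounded. The proof uses the potential of [CCO22] together with the logarithms of the derivatives of the arc exit times. Such logarithms appear in the correction term of [GRV26] and, for fixed routes, in Bramson's entropy function [Bra96].

Passing from rescaled flows to a heavy-traffic limit follows the scheme of Bramson [Bra98] and Williams [Wil98]. Their networks have fixed routing and evolve causally. To handle foresight we select a time at which the queues are nearly maximal, a device from blow-up analysis [PQS07]. For existence, we offer the particles an expensive exit and prove that none of them takes it.

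**Paper organization.** Section 2 defines the model, and Section 3 introduces tight metrics and the workload. Section 4 treats the rescaled flows. Section 5 proves the main estimates, and Section 6 derives the single-bottleneck results. The remaining proofs are in the appendix.

## 2 Model

Let $G=(V,E)$ be a directed graph with $m$ arcs, transit times $\tau_e>0$ and capacities $\nu_e>0$. Each of finitely many commodities $k$ has terminals $s_k\ne t_k$ and a nonempty set $\mathcal P_k$ of simple $s_k$-$t_k$-paths, usually all of them. Let $\mathcal P$ be the disjoint union of these sets. Every path has a toll $p_P\ge0$, measured in time units, so commodities may differ in their value of time. We write $|\cdot|$ for the maximum norm and $q(P)=\sum_{e\in P}q_e$.

A *demand* consists of cumulative inflows $U_k$, which are nondecreasing, locally absolutely continuous and zero on $(-\infty,0]$. A *flow* splits them into nondecreasing functions $H_P$ with $\sum_{P\in\mathcal P_k}H_P=U_k$, also zero on $(-\infty,0]$.

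Let $F_{P,e}(\xi)$ be the mass on $P$ that has entered $e$ by time $\xi$, and let $F_e=\sum_{P\ni e}F_{P,e}$. The unused capacity, the waiting time and the exit time of $e$ are

$$I_e(\xi)=\max_{\xi'\le\xi}\big(\nu_e\xi'-F_e(\xi')\big),\qquad q_e(\xi)=\frac{I_e(\xi)+F_e(\xi)}{\nu_e}-\xi,\qquad T_e(\xi)=\xi+\tau_e+q_e(\xi).$$

For $P=e_1,\dots,e_h$, the FIFO rule says

$$F_{P,e_1}=H_P,\qquad F_{P,e_{i+1}}\circ T_{e_i}=F_{P,e_i}.\tag{1}$$

These equations describe Vickrey's model and have a unique solution (Appendix A). Note that

$$I_e\text{ is nondecreasing, and constant near every time at which }q_e>0.\tag{2}$$

A particle that starts on $P$ at time $\theta$ reaches the arc $e$ at time $T_{P,e}(\theta)$ and its sink at time $T_P(\theta)$. Both functions are compositions of exit times. A path $P$ is *used* at $\theta$ if $H_P$ is not constant near $\theta$.

**Definition 2.1.** A flow is a *tolled dynamic equilibrium* if every $P\in\mathcal P_k$ used at $\theta$ minimizes $T_Q(\theta)+p_Q$ over $Q\in\mathcal P_k$. It is a *$B$-equilibrium* if every such $P$ satisfies $T_P(\theta)\le T_Q(\theta)+B$ for all $Q\in\mathcal P_k$.

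Every tolled dynamic equilibrium is a $B$-equilibrium with $B=\max_Pp_P$.

As a proof device, we sometimes add an *exit*. This is a further path for every commodity, without arcs or toll, whose arrival time is $\theta+A(\theta)$ for a Lipschitz function $A\ge0$. Its cumulative use by commodity $k$ is $H^0_k$. The choice $A\equiv\infty$, with Lipschitz constant $0$, means that there is no exit. This is the case unless we say otherwise.

Fix reference rates $u_k>0$. The *fluctuation* of the demand is $X(\theta)=U(\theta)-u\max\{\theta,0\}$. For $\delta>0$ and $\theta\ge0$, its *burst size* is

$$R_\delta(\theta)=\sup_{\xi\in\mathbb R}\big(|X(\xi)-X(\theta)|-\delta|\xi-\theta|\big).$$

For example, $R_\delta=0$ if the inflow rates always stay within $\delta$ of $u$. The triangle inequality gives

$$|X(\xi)-X(\xi')|\le2R_\delta(\theta)+\delta|\xi-\theta|+\delta|\xi'-\theta|,\qquad R_\delta(\xi)\le2R_\delta(\theta)+2\delta|\xi-\theta|.\tag{3}$$

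Thus $R_\delta$ is finite everywhere or nowhere. When finite, it is continuous. For a $B$-equilibrium we put $\beta_\delta=1+B+R_\delta$. Unless indicated, constants depend only on $G,\tau,\nu,\mathcal P$ and $u$.

## 3 Tight Metrics and Workload

A *static routing* of $u$ is a vector $x\in\mathbb R^{\mathcal P}_{\ge0}$ with $\sum_{P\in\mathcal P_k}x_P=u_k$ and $x_e:=\sum_{P\ni e}x_P\le\nu_e$. From now on we assume that one exists, and we call such a $u$ *feasible*. For $q\in\mathbb R^E_{\ge0}$, let $\operatorname{dist}_k(q)=\min_{P\in\mathcal P_k}q(P)$. Then

$$\nu\cdot q-\sum_ku_k\operatorname{dist}_k(q)=\sum_e(\nu_e-x_e)q_e+\sum_k\sum_{P\in\mathcal P_k}x_P\big(q(P)-\operatorname{dist}_k(q)\big)\ge0.\tag{4}$$

Conversely, by linear programming duality, a rate vector is feasible if the left side is nonnegative for all $q\ge0$.

We call $q$ *tight* if (4) is an equality. This means that $q$ vanishes on all arcs with $x_e<\nu_e$ and that all paths with $x_P>0$ are shortest. The tight vectors form a polyhedral cone $\mathcal C$. Let $L$ be its linear span.

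Choose paths $P_k\in\mathcal P_k$ with $x_{P_k}>0$, and define linear forms on $L$ by

$$d_k(q)=q(P_k),\qquad n_e(q)=q_e,\qquad n_P(q)=q(P)-q(P_k)\quad(P\in\mathcal P_k).$$

On $\mathcal C$ we have $d_k=\operatorname{dist}_k$. Hence $\nu\cdot q=\sum_ku_kd_k(q)$ on all of $L$. Let $J\subseteq E\cup\mathcal P$ index those forms $n_j$ that are not identically zero on $L$. It follows that

$$\mathcal C=\{q\in L: n_j(q)\ge0\text{ for all }j\in J\}.$$

At a relative interior point of $\mathcal C$, all these inequalities are strict.

Let $P_{\le e}$ be the part of $P$ up to and including $e$. For $\pi,q\in L$, put

$$M_x(\pi,q)=\sum_Px_P\sum_{e\in P}\pi_e\,q(P_{\le e}).$$

The linear conditions for tightness hold on all of $L$, and therefore

$$M_x(q,q)=\frac12\Big(\sum_ku_kd_k(q)^2+\sum_e\nu_eq_e^2\Big)>0\qquad(0\ne q\in L).\tag{5}$$

**Definition 3.1.** The feasible vector $u$ is *consistent* if $M_x$ is the same for all static routings $x$ of $u$. We then write $M$ for this form, and also for the map $q\mapsto M(\cdot,q)$ from $L$ to its dual space. By (5), this map is invertible.

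**Lemma 3.2.** *A feasible vector $u$ is consistent in each of the following cases.*

*(a) A larger multiple of $u$ is feasible. Then $\mathcal C=\{0\}$.*

*(b) The cone $\mathcal C$ is a ray. For every direction $u^\circ>0$ and all $\nu$ outside finitely many hyperplanes, this holds for the largest feasible multiple $u$ of $u^\circ$.*

*(c) The static routing of $u$ is unique.*

*(d) All commodities have the same sink $t$ and may use all simple paths.*

*Proof.* Part (a) follows by applying (4) to the larger multiple. Part (c) is immediate.

In (b), consistency follows from (5). By duality, the nonzero tight vectors are the positive multiples of the minimizers of $\nu\cdot q$ over the polyhedron $\{q\ge0:\sum_ku^\circ_k\operatorname{dist}_k(q)\ge1\}$. Since $\nu>0$, the minimizer is unique unless $\nu$ is orthogonal to the difference of two vertices.

In (d), let $\pi,q\in\mathcal C$. Paths with $x_P>0$ are $\pi$-shortest, and $q_e>0$ implies $x_e=\nu_e$. Exchanging the sums gives $M_x(\pi,q)=\sum_{e=vw}\nu_eq_e\operatorname{dist}_\pi(v,t)$, which does not depend on $x$. ∎

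The *workload* of a flow at time $\theta$ is the linear form on $L$ given by

$$W(\theta)(\pi)=\sum_e\pi_e\Big(\sum_{P\ni e}H_P(\theta)-F_e(\theta)+\nu_eq_e(\theta)\Big).$$

The bracket is the mass in the network that still has to pass the queue of $e$.

Put $Y_e=I_e$ and $Y_P=H_P$. Substituting $\nu_eq_e-F_e=I_e-\nu_e\theta$ and $\pi(P)=d_k(\pi)+n_P(\pi)$ gives, for $\theta\ge0$,

$$W(\theta)=\sum_k\big(X_k(\theta)-H_k^0(\theta)\big)d_k+\sum_{j\in J}Y_j(\theta)\,n_j.\tag{6}$$

The last sum records waste: idle time on critical arcs, and flow on paths that use too much critical capacity. For consistent $u$, we define the *predicted queue vector*

$$\bar q(\theta)=M^{-1}W(\theta)\in L.$$

## 4 The Potential Function

Suppose that the queues have a large order of magnitude $D$. After dividing time and mass by $D$, transit times, tolls and small bursts disappear. This leads to the following objects.

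**Definition 4.1.** A *limit flow* consists of a constant $A\in[0,\infty]$ and Lipschitz functions $H_P$, $H^0_k$, $F_{P,e}$, $q_e$ on $\mathbb R$. The first three families are nondecreasing, and $q_e\ge0$. With

$$T_e(\xi)=\xi+q_e(\xi),\qquad I_e=\nu_eT_e-F_e,\qquad \ell_k(\theta)=\min\Big\{\theta+A,\ \min_{P\in\mathcal P_k}T_P(\theta)\Big\},$$

we require:

- (L1) conditions (1) and (2) hold;
- (L2) $dH^0_k+\sum_{P\in\mathcal P_k}dH_P=u_k\,d\theta$;
- (L3) every option that commodity $k$ uses at $\theta$, including the exit, has arrival time $\ell_k(\theta)$.

The workload is defined as before. Its increments obey (6) with $X=0$.

**Lemma 4.2.** *Consider a sequence of $B_n$-equilibria with fluctuations $X^n$, and with exits whose Lipschitz constants tend to $0$. Let $\theta_n\ge0$ and $(1+B_n)/D_n\to0$. Suppose that on every compact interval of $s$,*

- *$\big(X^n(\theta_n+D_ns)-X^n(\theta_n)\big)/D_n$ tends to $0$ uniformly, and*
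- *$q^n(\theta_n+D_ns)/D_n$ is uniformly bounded for large $n$.*

*Then, along a subsequence, the waiting times, path travel times and workloads at time $\theta_n+D_ns$, divided by $D_n$, converge locally uniformly to those of a limit flow.*

The proof is in Appendix A.

For a limit flow, write $f_{P,e}=F'_{P,e}$ and $f_e=F'_e$. By (2), almost everywhere we have $f_e\le\nu_eT_e'$, with equality where $q_e>0$. Almost everywhere on $\{q_e=0\}$ we have $T_e'=1$. With the convention $0\log0=0$, this gives

$$f_e\log T'_e=\nu_eT'_e\log T'_e=\nu_e\big(\psi(T'_e)+q'_e\big),\qquad \psi(z):=z\log z-z+1\ge0.\tag{7}$$

These functions are bounded. The next lemma compares the stretching of time on the arcs with that on the paths.

**Lemma 4.3.** *For every limit flow and all $a_k\le b_k$,*

$$\sum_k\sum_{P\in\mathcal P_k}\sum_{e\in P}\int_{T_{P,e}(a_k)}^{T_{P,e}(b_k)}f_{P,e}\log T'_e\,d\xi\ \le\ \sum_ku_k\big[\ell_k(\theta)-\theta\big]_{a_k}^{b_k}.$$

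*Proof.* By (1), the map $T_{P,e}$ sends the measure $dH_P$ to $f_{P,e}\,d\xi$. The latter gives no mass to the set where $T'_e$ is zero or undefined. So the chain rule $T'_P=\prod_{e\in P}T'_e\circ T_{P,e}$ holds $dH_P$-almost everywhere.

By (L3), the nonnegative function $T_P-\ell_k$ vanishes wherever $P$ is used. Hence $T_P'=\ell_k'$ holds $dH_P$-almost everywhere. Likewise, $\ell'_k=1$ holds $dH^0_k$-almost everywhere. By (L2), the left side therefore equals $\sum_ku_k\int_{a_k}^{b_k}\log\ell'_k\,d\theta$. Now use $\log z\le z-1$. ∎

We combine this with the potential

$$\Phi(\theta)=\sum_ku_k\big(\ell_k(\theta)-\theta\big)-\nu\cdot q(\theta).$$

We will not need $\Phi$ to be monotone. It suffices to know its limits at both ends of the time axis.

**Theorem 4.4.** *If a limit flow has bounded waiting times, then $q$ is constant and lies in $\mathcal C$. If $u$ is consistent, then also $W\equiv Mq$.*

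*Proof.* **Constant waiting times.** Suppose first that $q$ is constant, and put $c_k=\ell_k(\theta)-\theta=\min\{A,\operatorname{dist}_k(q)\}$. Take any sequence of intervals whose lengths tend to infinity. Pass to a subsequence on which the average rates of $H_P$ and $H^0_k$ converge to some $x_P$ and $x^0_k$.

Each $F_{P,e}$ is a shift of $H_P$. So (2) gives $x_e\le\nu_e$, with equality if $q_e>0$. By (L3) and (4),

$$\nu\cdot q=\sum_Px_Pq(P)=\sum_k(u_k-x_k^0)c_k\le\sum_ku_kc_k\le\sum_ku_k\operatorname{dist}_k(q)\le\nu\cdot q.$$

Thus $q\in\mathcal C$, $\Phi=0$, $c_k=d_k(q)$ and $x^0_kc_k=0$.

Now let $u$ be consistent. If $q=0$, then $W=0$. Otherwise some $c_k$ is positive, and so $A>0$. A commodity that ever uses the exit has $c_k=A>0$ and hence $x^0_k=0$. Therefore $x$ is a static routing of $u$, and the averages of $W(\pi)$ over our intervals converge to $M(\pi,q)$. The intervals were arbitrary. So if $W(\pi)$ is monotone, it is constant and equals $M(\pi,q)$.

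By (2) and (L3), we have $n_j(q)\,dY_j=0$ for all $j$. So (6) shows that $W(q)$ is nonincreasing, hence constant. This gives $\sum_kd_k(q)\,dH_k^0=0$. Since a commodity using the exit has $d_k(q)=A>0$, the exit is never used. Now (6) shows that $W(\pi)$ is nondecreasing for every $\pi\in\mathcal C$. As $\mathcal C$ spans $L$, we obtain $W\equiv Mq$.

**Bounded waiting times.** Let $h$ bound all path travel times, and put

$$\operatorname{err}(\theta)=\sum_e\nu_e\int_\theta^{\theta+h}|T'_e\log T'_e|\,d\xi.$$

Apply Lemma 4.3 with $a_k=-\Theta$ and $b_k=\Theta$. Each domain of integration differs from $[-\Theta,\Theta]$ only within $[-\Theta,-\Theta+h]\cup[\Theta,\Theta+h]$. With (7), we get

$$\sum_e\nu_e\int_{-\Theta}^{\Theta}\psi(T'_e)\,d\xi\le\Phi(\Theta)-\Phi(-\Theta)+\operatorname{err}(\Theta)+\operatorname{err}(-\Theta).\tag{8}$$

The right side is bounded, so $\psi(T'_e)$ is integrable on $\mathbb R$. On bounded sets, $\psi(z)$ is at least a positive multiple of $(z-1)^2$. Hence $q_e'$ is square integrable.

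It follows that the variation of $q$ on $[\theta,\theta+h']$ tends to $0$ as $|\theta|\to\infty$, for every fixed $h'$. Since $|z\log z|\le\psi(z)+|z-1|$, also $\operatorname{err}(\theta)\to0$.

Shift the limit flow by times $\theta_n$ with $|\theta_n|\to\infty$, and subtract $H_P(\theta_n)$ from $H_P$ and all $F_{P,e}$, and $H^0_k(\theta_n)$ from $H^0_k$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly. Conditions (L1)–(L3) are preserved, and the limit has constant waiting times. By the first part, $\Phi(\theta)\to0$ as $|\theta|\to\infty$.

Letting $\Theta\to\infty$ in (8) now gives $T'_e=1$ almost everywhere. So $q$ is constant, and the first part applies. ∎

## 5 Bounded Queues and Convergence to the Tight Cone

Throughout this section, $u$ is consistent. We show that the waiting times are close to their prediction, and that waste occurs only near the boundary of $\mathcal C$.

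**Definition 5.1.** A flow is *$\sigma$-collapsed* at time $\theta\ge0$ if

- (C1) $|q(\theta)-\bar q(\theta)|\le\sigma$, and $|T_P(\theta)-\theta-\bar q(\theta)(P)|\le\sigma$ for all paths $P$;
- (C2) for every $j\in J$, we have $n_j(\bar q(\theta))\ge-\sigma$, and $Y_j$ is constant near $\theta$ if $n_j(\bar q(\theta))>\sigma$.

**Theorem 5.2.** *There are constants $\gamma_0,\delta_0,C>0$, and for every $\varepsilon>0$ constants $\delta\in(0,\delta_0]$ and $C_\varepsilon$, with the following properties. Call a flow* regular *if $\limsup_{\theta\to\infty}|q(\theta)|/\theta<\gamma_0/3$. Consider any demand with $R_{\delta_0}<\infty$.*

*(a) For all tolls, there is a regular tolled dynamic equilibrium.*

*(b) Every regular $B$-equilibrium satisfies, for all $\theta\ge0$,*
$$|q(\theta)|+|\bar q(\theta)|\le C\max_{0\le\xi\le\theta}\big(|X(\xi)|+\beta_{\delta_0}(\xi)\big).$$

*(c) Every regular $B$-equilibrium is $\sigma(\theta)$-collapsed at every $\theta\ge0$, where*
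$$\sigma(\theta)=\varepsilon|\bar q(\theta)|+C_\varepsilon\beta_\delta(\theta).$$

*(d) If all commodities have the same sink and may use all simple paths, then every $B$-equilibrium is regular.*

We need two lemmas. The first transfers Theorem 4.4 to actual equilibria.

**Lemma 5.3.** *For every $\eta>0$ there is a $\gamma=\gamma(\eta)\in(0,\eta]$ with the following property. Consider a $B$-equilibrium, possibly with a $\gamma$-Lipschitz exit. Let $\theta\ge0$ and $D\ge(1+B)/\gamma$. Suppose that*

$$|q(\xi)|\le D\quad\text{and}\quad|X(\xi)-X(\theta)|\le\gamma D\qquad\text{whenever }|\xi-\theta|\le D/\gamma.$$

*Then the flow is $\eta D$-collapsed at $\theta$.*

*Proof.* Otherwise there are counterexamples with $\gamma_n\to0$. By Lemma 4.2, a subsequence converges to a limit flow with $|q|\le1$. By Theorem 4.4, its waiting times equal a constant $q^*\in\mathcal C$, and its workload is $Mq^*$.

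Hence $q^n(\theta_n)/D_n$ and $\bar q^n(\theta_n)/D_n$ both tend to $q^*$, and the rescaled travel time on $P$ tends to $q^*(P)$. For large $n$, this proves (C1) and the first part of (C2).

Suppose that $n_j(\bar q^n(\theta_n))>\eta D_n$ for infinitely many $n$, so that $n_j(q^*)\ge\eta$. If $j$ is an arc $e$, then $q_e^n(\theta_n)>0$ for large $n$, and (2) applies. If $j$ is a path $P\in\mathcal P_k$, then $P$ is slower than $P_k$ by more than $B_n$ for large $n$, so it is not used at $\theta_n$. In both cases $Y_j$ is constant near $\theta_n$. This contradicts the choice of the counterexamples. ∎

The second lemma is an oscillation inequality in the style of [BE91, Wil98]. We prove it in Appendix B.

**Lemma 5.4.** *There is a constant $K\ge1$ with the following property. Let $\sigma>0$. Suppose that on an interval in $[0,\infty)$ a flow is everywhere $\sigma$-collapsed, no mass exits, and any two values of $X$ differ by at most $\sigma$. Then any two values of $\bar q$ on this interval differ by at most $K\sigma$, and the same holds for each $Y_j$ with $j\in J$.*

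*Proof of Theorem 5.2.* Put $\eta_0=1/(12(mK+2))$ and $\gamma_0=\gamma(\eta_0)$. We prove (a)–(c) for any fixed $\delta_0\le\gamma_0^2/10$. Appendix C shows that (d) holds if $\delta_0$ is small enough.

**Step 1: Choosing the scale.** Let $\eta\le\eta_0$, $\gamma=\gamma(\eta)$ and $\delta\le\gamma^2/10$. Consider a $B$-equilibrium with $R_\delta<\infty$ and $\limsup|q(\xi)|/\xi<\gamma/3$. We claim that at every $\theta\ge0$ it is $\sigma$-collapsed with

$$\sigma=\eta\max\{6|\bar q(\theta)|,\ 4\beta_\delta(\theta)/\gamma\}.\tag{9}$$

By the growth assumption, the function $|q(\xi)|-\frac\gamma3|\xi-\theta|$ attains its maximum over $\xi\ge0$ at some $\theta^*$. Put

$$D=\max\{3|q(\theta^*)|,\ 4\beta_\delta(\theta)/\gamma\}.$$

The maximum is nonnegative, so $|\theta^*-\theta|\le D/\gamma$. For all $\xi,\xi'$ within $2D/\gamma$ of $\theta$, maximality and (3) give

$$|q(\xi)|\le|q(\theta^*)|+\tfrac\gamma3|\xi-\theta|\le D,\qquad|X(\xi)-X(\xi')|\le2R_\delta(\theta)+4\delta D/\gamma\le\gamma D.$$

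By Lemma 5.3, the flow is $\eta D$-collapsed at all nonnegative times within $D/\gamma$ of $\theta$. Lemma 5.4 then yields $|\bar q(\theta^*)-\bar q(\theta)|\le K\eta D$. If $D=3|q(\theta^*)|$, it follows that

$$|\bar q(\theta)|\ge D/3-(1+K)\eta D\ge D/6.$$

So in either case $\eta D$ is at most the value in (9), which proves the claim.

**Step 2: Part (b).** For a regular $B$-equilibrium, Step 1 applies with $\eta_0$ and $\delta_0$. Put

$$S=\max_{[0,\theta]}|\bar q|,\qquad S'=\max_{[0,\theta]}\max\{2|X|,\ 4\beta_{\delta_0}/\gamma_0\}.$$

Lemma 5.4 applies on $[0,\theta]$ with $\sigma=\max\{6\eta_0S,S'\}$. Since $\bar q(0)=0$ and $6\eta_0K\le1/2$, we obtain $S\le\max\{S/2,KS'\}$. Hence $S\le KS'$ and $\sigma=S'$. By (C1), also $|q(\theta)|\le(K+1)S'$.

**Step 3: Part (c).** Let $\eta=\min\{\eta_0,\varepsilon/6\}$ and $\gamma=\gamma(\eta)$. Choose $\delta\le\min\{\delta_0,\gamma^2/10\}$ with $3C\delta<\gamma/3$. If $R_\delta=\infty$, there is nothing to prove. Otherwise (3) gives

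$$|X(\xi)|+\beta_{\delta_0}(\xi)\le3\beta_\delta(0)+3\delta\xi.$$

By (b), we have $\limsup|q(\xi)|/\xi\le3C\delta<\gamma/3$. So Step 1 applies with $\eta$ and $\delta$, and (9) proves (c).

**Step 4: Part (a).** Let $B=\max_Pp_P$, and add an exit with

$$A(\theta)=\frac{2\beta_{\delta_0}(0)}{\gamma_0}+\frac{\gamma_0}4\max\{\theta,0\}.$$

A tolled dynamic equilibrium with this exit exists by Lemma A.1, and it is a $B$-equilibrium.

A particle that departs at $\theta$ has travel time at most $A(\theta)$. If $q_e(\xi)>0$, the last particle to enter $e$ by time $\xi$ waits there for at least $q_e(\xi)$. As $A$ is nondecreasing, we get $|q(\xi)|\le A(\xi)$ for all $\xi$.

Suppose that the exit is a cheapest option for some commodity at some time $\theta\ge0$, and take the first such $\theta$. No mass exits during $[0,\theta]$. Put $D=2A(\theta)$, so that $D\ge4\beta_{\delta_0}(0)/\gamma_0$ and $\theta\le2D/\gamma_0$. For $\xi\in[0,\theta]$ and $|\xi'-\xi|\le D/\gamma_0$, we have

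$$|q(\xi')|\le A(\theta+D/\gamma_0)\le D,\qquad|X(\xi')-X(\xi)|\le2R_{\delta_0}(0)+5\delta_0D/\gamma_0\le\gamma_0D.$$

The same bound holds for the difference of any two values of $X$ on $[0,\theta]$. By Lemmas 5.3 and 5.4, the flow is $\eta_0D$-collapsed on $[0,\theta]$, and $|\bar q(\theta)|\le K\eta_0D$. Using (C1) and $B\le\eta_0D$, every path satisfies

$$T_P(\theta)-\theta+p_P\le(mK+2)\eta_0D<D/2=A(\theta).$$

This contradicts the choice of $\theta$. So the exit is never used, and the flow is a tolled dynamic equilibrium of the original instance. It is regular because $|q|\le A$. ∎

Strictly below capacity we have $L=\{0\}$ and $\bar q=0$. Parts (b) and (c) therefore give the following bounds.

**Corollary 5.5.** *If a larger multiple of $u$ is feasible, there are $\delta,C>0$ such that every regular $B$-equilibrium satisfies $|q(\theta)|\le C\beta_\delta(\theta)$ for all $\theta\ge0$. If $u$ is any consistent vector and $X$ is bounded, then regular $B$-equilibria have bounded queues.*

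The second statement covers constant and periodic inflows exactly at capacity.

We now let the fluctuations grow. A sequence of demands is a *heavy-traffic sequence* if there are scales $a_n\to\infty$ and $b_n$ with $b_n/a_n\to\infty$ such that

- $X^n(b_n\theta)/a_n$ converges locally uniformly to a continuous function $\hat X(\theta)$, and
- $\max_{\theta\le\Theta b_n}R^n_\delta(\theta)=o(a_n)$ for all $\delta,\Theta>0$.

An example is given by the rates $u+(a_n/b_n)\,v(\theta/b_n)$, where $v$ is any bounded measurable function.

**Theorem 5.6.** *Fix $B$, and take regular $B$-equilibria for a heavy-traffic sequence. Then the functions $q^n(b_n\theta)/a_n$ are relatively compact under locally uniform convergence. Every limit $\hat q$ takes values in $\mathcal C$ and satisfies*

$$M\hat q=\sum_k\hat X_kd_k+\sum_{j\in J}\hat Y_jn_j.$$

*Here each $\hat Y_j$ is continuous and nondecreasing, starts at $0$, and increases only when $n_j(\hat q)=0$.*

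*Proof.* By Theorem 5.2(b), we have $|\bar q^n|=O(a_n)$ on $[0,\Theta b_n]$. Part (c), with $\varepsilon$ arbitrarily small, shows that the flows are $o(a_n)$-collapsed on this interval. Lemma 5.4, applied to subintervals, shows that the rescaled functions $\bar q^n$ and $Y_j^n$ are asymptotically equicontinuous. Now pass to the limit in (6), (C1) and (C2). ∎

## 6 A Single Bottleneck

We turn to the generic boundary case, in which $\mathcal C$ is the ray spanned by some $\pi\neq0$. Write $d_k=\operatorname{dist}_k(\pi)$, $\kappa=M(\pi,\pi)$ and $W_\pi(\theta)=W(\theta)(\pi)$. Then $\bar q=W_\pi\pi/\kappa$, and $\kappa$ is given by (5). Define

$$Z(\theta)=\max_{0\le\xi\le\theta}d\cdot\big(X(\theta)-X(\xi)\big).$$

This is the queue volume of one bottleneck with cumulative inflow $d\cdot U$ and capacity $d\cdot u=\nu\cdot\pi$. For a heavy-traffic sequence, define $\hat Z$ from $\hat X$ in the same way.

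**Theorem 6.1.** *There are $\delta_1,C_1>0$ such that every regular $B$-equilibrium satisfies, for all $\theta\ge0$,*

$$Z(\theta)\le W_\pi(\theta)\le\max_{0\le\xi\le\theta}\Big(d\cdot\big(X(\theta)-X(\xi)\big)+C_1\beta_{\delta_1}(\xi)\Big).\tag{10}$$

*Along a heavy-traffic sequence with fixed $B$, we have $q^n(b_n\theta)/a_n\to\pi\hat Z(\theta)/\kappa$. The travel time on every path used by commodity $k$ at time $b_n\theta$, divided by $a_n$, tends to $d_k\hat Z(\theta)/\kappa$. Both limits are locally uniform.*

*Proof.* By (6), the function $W_\pi-d\cdot X=\sum_jn_j(\pi)Y_j$ is nondecreasing. Together with $W_\pi\ge0$, this gives the lower bound.

Choose $\varepsilon>0$ with $n_j(\pi)\ge2\varepsilon|\pi|$ for all $j\in J$, and let $\delta_1$ be the corresponding $\delta$ in Theorem 5.2. By (C2), there is a $C_1$ such that all $Y_j$ with $j\in J$ are constant near every time at which $W_\pi>C_1\beta_{\delta_1}$. Let $\xi$ be the last time in $[0,\theta]$ with $W_\pi(\xi)\le C_1\beta_{\delta_1}(\xi)$. It exists because $W_\pi(0)=0$. Then $W_\pi(\theta)=W_\pi(\xi)+d\cdot(X(\theta)-X(\xi))$, which proves the upper bound.

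In heavy traffic, (10) gives $W^n_\pi(b_n\theta)/a_n\to\hat Z(\theta)$. The limits follow from (C1), since used paths are within $B$ of a fastest path. ∎

In particular, suppose that the inflow rates vary arbitrarily within $\delta_1$ of $u$. Then $0\le W_\pi-Z\le C_1(1+B)$ at all times, however large $Z$ becomes.

Next we compare equilibria with central control. Fix $\Theta>0$ and $1\le r<\infty$. The *cost* of a flow is the $L^r$-norm of the travel times of the particles that appear during $[0,\Theta b_n]$. The *optimum* is the infimum of the cost over all flows over time on the paths $\mathcal P$ that respect the capacities. In these flows, particles may overtake each other and wait at any node, including their source. All waiting counts as travel time.

Put $\|d\|_r=(\sum_ku_kd_k^r)^{1/r}$ and $\|d\|_\infty=\max_kd_k$, and let $1/r+1/r'=1$.

**Theorem 6.2.** *Fix $B$, and take regular $B$-equilibria for a heavy-traffic sequence in which $\hat Z$ does not vanish identically on $[0,\Theta]$. The ratio of their cost to the optimum converges to*

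$$\frac{2\,\|d\|_r\,\|d\|_{r'}}{\|d\|_2^2+\sum_e\nu_e\pi_e^2}.$$

*For $r=2$, this is less than $2$.*

The proof is in Appendix D. The optimum has asymptotically at least the workload $Z$, but it can distribute this workload among the sources as it likes. If $\pi$ is the indicator vector of a cut and all $d_k$ are $0$ or $1$, the ratio is $1$.

**Example 6.3.** The constant $2$ is best possible, already for two commodities in an acyclic network. Take disjoint arcs $e_1,\dots,e_h$ of capacity $2$, and join them into a path by connecting arcs. Commodity 1 has rate $1$ and traverses this path. Commodity 2 has rate $h$. Its source has an arc to the tail of every $e_i$, and its sink has an arc from the head of every $e_i$. All arcs other than the $e_i$ have capacity $h+2$.

Tight vectors vanish outside the $e_i$ and satisfy $2\sum_i\pi_{e_i}=\sum_i\pi_{e_i}+h\min_i\pi_{e_i}$. So $\mathcal C$ is the ray spanned by $\pi_{e_i}=1$, and $d=(h,1)$. The ratio for $r=2$ is $2(h+1)/(h+3)$, which tends to $2$.

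Since (10) holds at all times, it also determines long-run averages. This extends Kingman's formula for a single queue [Kin61]. The proof is in Appendix E.

**Corollary 6.4.** *Let $\zeta_0,\zeta_1,\dots$ be independent, identically distributed, bounded and nonnegative random vectors with mean $u$. Let the inflow rates on $[i,i+1)$ be $\rho\zeta_i$, and fix the tolls. For $\rho<1$ close to $1$, regular tolled dynamic equilibria exist almost surely. Almost surely, for each of them, all limit points of $\frac1\Theta\int_0^\Theta q(\theta)\,d\theta$ as $\Theta\to\infty$ equal*

$$\frac1{1-\rho}\left(\frac{\operatorname{Var}(d\cdot\zeta_0)}{2\kappa\,(d\cdot u)}\,\pi+o(1)\right).$$

*The error has a deterministic bound that tends to $0$ as $\rho\to1$.*

## 7 Conclusion

Near a generic point of its capacity boundary, a multi-commodity network has equilibria that are described by one linear program and one Vickrey bottleneck. All regular equilibria agree with this description, so their travel times are asymptotically unique and independent of the tolls. Their root-mean-square travel time is asymptotically within a factor $2$ of the optimum.

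Three questions remain. First, what happens at boundary points that are not consistent, where a change of the static routing changes the relation between workload and queues? Second, can the constants be made explicit? Third, can the description be extended to a complete rush hour, in which the inflow rates leave the neighborhood of $u$?

## A Network Loading and Limit Flows

For $\xi\le\xi'$, the definitions in Section 2 give

$$F_e(\xi')-F_e(\xi)\le\nu_e\big(T_e(\xi')-T_e(\xi)\big),\qquad-(\xi'-\xi)\le q_e(\xi')-q_e(\xi)\le\frac{F_e(\xi')-F_e(\xi)}{\nu_e}.\tag{11}$$

Suppose that all $F_{P,e}$ are known up to time $\xi$. By the first inequality, (1) defines $F_{P,e_{i+1}}$ unambiguously up to time $T_{e_i}(\xi)\ge\xi+\min_e\tau_e$, as a $\nu_{e_i}$-Lipschitz function. By induction, the equations have a unique solution.

If $H^n\to H$ locally uniformly, the functions $F^n_{P,e}$ are equicontinuous, and every limit point solves the equations for $H$. So each $T_P$ depends continuously on $H$ under locally uniform convergence.

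The following existence result is a variant of the one in [CCL15].

**Lemma A.1.** *For every demand, all tolls and every finite exit $A$, a tolled dynamic equilibrium exists.*

*Proof.* The flows form a nonempty convex set, which is compact under locally uniform convergence. Map a flow $H$ to the set of flows that use, at each time, only options that are cheapest under $H$. This set is convex. It is nonempty, since we can send each particle to the first cheapest option in a fixed order.

The map has a closed graph. Indeed, suppose that an option is not cheapest at $\theta$ under $H=\lim H^n$. Then for large $n$ it is not cheapest under $H^n$ on a fixed neighborhood of $\theta$.

By [Gli52], a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if it has a closed graph and nonempty convex values. A fixed point is an equilibrium. ∎

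*Proof of Lemma 4.2.* Let $x$ be a static routing of $u$. Add $x_P\min\{\theta,0\}$ to $H_P$ and to all $F_{P,e}$, and keep $q$ unchanged. This does not change the workload. Condition (2) remains valid for $I_e(\xi)=\nu_e(\xi+q_e(\xi))-F_e(\xi)$, because $x_e\le\nu_e$ and $q=0$ at negative times. Equation (1) holds up to an error of at most $x_P\max_e\tau_e$. Moreover, $H^0_k+\sum_{P\in\mathcal P_k}H_P=u_k\theta+X_k$ now holds on all of $\mathbb R$.

Subtract $H_P(\theta_n)$ from $H_P$ and all $F_{P,e}$, and subtract $H^0_k(\theta_n)$ from $H^0_k$. Move the origin of time to $\theta_n$, and divide time and mass by $D_n$.

On compact intervals, the increments of $H_P$ and $H^0_k$ are at most $u_k$ times the length, plus $o(1)$. The functions $F_{P,e}$ for later arcs of $P$ are uniformly Lipschitz. By (11), the $q_e$ are uniformly Lipschitz up to $o(1)$. Each $F_{P,e}$ is $o(1)$ at the bounded time $T_{P,e}(0)$. So a subsequence converges locally uniformly to Lipschitz functions. We may also assume that the rescaled exit costs converge to a constant in $[0,\infty]$, and that $-\theta_n/D_n\to s_0\in[-\infty,0]$.

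Conditions (L1) and (L2) pass to the limit, and so do travel times and workloads. For (L3), suppose that an option is strictly slower than $\ell_k$ at time $s$ in the limit. For large $n$, it is then slower than the best option by more than $B_n$ on a fixed neighborhood of $s$. Hence it is not used there by the original flow.

This proves (L3) for the exit, and for paths if $s>s_0$. If $s\le s_0$, then $q(s)=0$ and $T_P(s)=s$, so no path is slower than $\ell_k$. ∎

## B Proof of Lemma 5.4

If $J=\emptyset$, then $L=\{0\}$ and there is nothing to prove. Otherwise, put $N_{ij}=n_i(M^{-1}n_j)$ for $i,j\in J$, and let $\bar N=\max|N_{ij}|$.

For $0\ne y\ge0$, the form $\sum_jy_jn_j$ is positive in the relative interior of $\mathcal C$. Thus $v=M^{-1}\sum_jy_jn_j$ is nonzero, and $y^\top Ny=M(v,v)>0$. By compactness, there is a $c>0$ with $y^\top Ny\ge c\|y\|_1^2$ for all $y\ge0$. So for $0\neq y\ge0$ there is an index $i$ with

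$$y_i>0\qquad\text{and}\qquad(Ny)_i\ge c\|y\|_1.\tag{12}$$

Let $z_i=n_i(\bar q)$ and $Y=(Y_j)_{j\in J}$. By (6), each increment of $z$ equals $N$ times the increment of $Y$, up to an error of at most $c_1\sigma$ in each coordinate. Here $c_1>0$ is a constant. Put $\omega=(c_1+1)\sigma$.

We show by induction on $h$ that there are constants $K_h$ with the following property. If at most $h$ coordinates of $Y$ are nonconstant on a subinterval $[a,b]$, then $\|Y(b)-Y(a)\|_1\le K_h\omega$. We can take $K_0=0$.

For the inductive step, let $\Lambda=(3+\bar NK_{h-1})/c$, and assume that $\|Y(b)-Y(a)\|_1>\Lambda\omega$. Choose $\theta\in[a,b]$ such that $y=Y(\theta)-Y(a)$ has $\|y\|_1=\Lambda\omega$, and choose $i$ by (12). Since $z_i(a)\ge-\sigma$,

$$z_i(\theta)\ge c\Lambda\omega-\omega=(2+\bar NK_{h-1})\omega.$$

Let $\theta'\le b$ be maximal such that $Y_i$ is constant on $[\theta,\theta']$. At most $h-1$ coordinates are nonconstant on this interval, so $Y$ increases there by at most $K_{h-1}\omega$. Hence $z_i(\theta')\ge\omega>\sigma$. By (C2), the function $Y_i$ is constant near $\theta'$, which forces $\theta'=b$. So we can take $K_h=\Lambda+K_{h-1}$.

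The case $h=|J|$ bounds the increments of $Y$. The bound for $\bar q$ then follows from (6). ∎

## C Proof of Theorem 5.2(d)

Suppose that no $\delta_0$ works. Then there are $\delta_n\to0$, demands with $R^n_{\delta_n}<\infty$, and $B_n$-equilibria that are not regular. Choose $D_n$ with

$$|q^n(D_n)|\ge\gamma_0D_n/4,\qquad \beta^n_{\delta_n}(0)/D_n\to0.$$

Since $\nu_eq_e\le\sum_kU_k$, Lemma 4.2 applies with $\theta_n=0$. It yields a limit flow without exit in which $q=0$ on $(-\infty,0]$ and $q(1)\ne0$. We show that this is impossible, using the sink-based labels of [GRV26].

Discard the nodes and arcs that lie on no path in $\mathcal P$. Let $c_v(\xi)$ be the earliest arrival time at the sink $t$ when leaving $v$ at time $\xi$. For $\varphi>0$, put

$$r_v=\max\{\xi:c_v(\xi)\le\varphi\}\ge0.$$

Then $c_v(r_v)=\varphi$, $r_t=\varphi$ and $\ell_k=c_{s_k}$.

For $e=vw$ we have $c_v\le c_w\circ T_e$, because cycles can be removed from a walk without delaying it. So $\xi>r_v$ implies $T_e(\xi)>r_w$. By continuity, $\tilde q_e:=q_e(r_v)\ge r_w-r_v$. Summing along paths and using (4) gives

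$$\sum_ku_k(\varphi-r_{s_k})\le\sum_ku_k\operatorname{dist}_k(\tilde q)\le\nu\cdot\tilde q.\tag{13}$$

If $P\in\mathcal P_k$ is used at $\theta$ and contains $e=vw$, then $c_v(T_{P,e}(\theta))=\ell_k(\theta)$. For such times, $\theta\le r_{s_k}$ is therefore equivalent to $T_{P,e}(\theta)\le r_v$. So in Lemma 4.3 with $a_k=0$ and $b_k=r_{s_k}$, every integral belonging to $e$ can be taken over $[0,r_v]$. With (7), we obtain

$$\sum_{e=vw}\nu_e\int_0^{r_v}\psi(T'_e)\,d\xi+\nu\cdot\tilde q\le\sum_ku_k(\varphi-r_{s_k}).$$

By (13), all the integrals vanish. Since $r_v\to\infty$ as $\varphi\to\infty$, it follows that $q\equiv0$, a contradiction. ∎

## D Proof of Theorem 6.2

Write $a=a_n$ and $b=b_n$, and divide all costs by $ab^{1/r}$. Let $\|\hat Z\|$ be the norm in $L^r[0,\Theta]$. The measures $dU_k(b\theta)/b$ converge weakly to $u_k\,d\theta$. So by Theorem 6.1, the equilibrium cost tends to $\|d\|_r\|\hat Z\|/\kappa$. It remains to show that the optimum tends to $\|\hat Z\|/\|d\|_{r'}$.

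**Lower bound.** Consider any flow over time. Let $N_k(\theta)$ be the mass of commodity $k$ that has appeared but has not reached its sink by time $\theta$. A particle that appears and arrives during $[\xi,\theta]$ enters arcs of total $\pi$-length at least $d_k$ in this interval. The capacities allow a total of at most $(\nu\cdot\pi)(\theta-\xi)$. Hence

$$\sum_kd_kN_k(\theta)\ge Z(\theta).$$

The $r$-th power of a travel time is the integral of $r\cdot\text{age}^{r-1}$ over the time for which the particle is present. At time $\theta$, the mass of commodity $k$ with age at most $y$ is at most $(u_k+\delta)y+R_\delta(\theta)$. So the particles of commodity $k$ that are present contribute at least $u_ky_k^r$ to the integrand, where

$$y_k=\frac{(N_k(\theta)-R_\delta(\theta))^+}{u_k+\delta}.$$

Hölder's inequality gives

$$\|d\|_{r'}\Big(\sum_ku_ky_k^r\Big)^{1/r}\ge\sum_ku_kd_ky_k\ge(1-O(\delta))Z(\theta)-O(R_\delta(\theta)).$$

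Integrate the resulting bound on $\sum_ku_ky_k^r$ over $[0,\Theta b]$. Letting $n\to\infty$ and then $\delta\to0$ proves the lower bound.

**Upper bound.** We first note that every rate vector $v$ close to $u$ with $d\cdot v\le d\cdot u$ is feasible. Indeed, the functions $\operatorname{dist}_k$ are linear on each of finitely many polyhedral cones covering $\mathbb R^E_{\ge0}$. It suffices to check $\sum_kv_k\operatorname{dist}_k(q)\le\nu\cdot q$ on their extreme rays. On every ray other than that of $\pi$, this inequality is strict at $u$.

Choose $\alpha\ge0$ with $\sum_ku_kd_k\alpha_k=1$ and $\|\alpha\|_r=1/\|d\|_{r'}$, the equality case of Hölder's inequality. Let $\tilde X$ be piecewise linear with $\tilde X(0)=0$ and $|\tilde X-\hat X|\le\varepsilon$ on $[0,\Theta+1]$. Define the piecewise linear function $\tilde Z$ from $\tilde X$ as before. On $[0,(\Theta+1)b]$, consider the cumulative release plan

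$$V_k(\theta)=u_k\theta+a\big(\tilde X_k(\theta/b)-u_k\alpha_k\tilde Z(\theta/b)\big).$$

Its rates are piecewise constant and equal $u+O(a/b)$. They satisfy $d\cdot V'\le d\cdot u$, because $\tilde Z-d\cdot\tilde X$ is nondecreasing. So for large $n$, each piece has a static routing. Follow these routings, and pause for $\sum_e\tau_e$ time units after each piece. Then no capacity is exceeded.

For large $n$, we have

$$V_k(\theta)=U_k(\theta)-a\,u_k\alpha_k\hat Z(\theta/b)+O(\varepsilon a).$$

After postponing the whole plan by $O(\varepsilon a)$, it releases only mass that has already appeared. Release each commodity in order of appearance, and send the particles left after the plan at any feasible later time. A particle of commodity $k$ that appears at $\theta\le\Theta b$ then has travel time at most $a(\alpha_k\hat Z(\theta/b)+O(\varepsilon))$. So the cost is at most $\|\alpha\|_r\|\hat Z\|+O(\varepsilon)$ for large $n$. Let $\varepsilon\to0$. ∎

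## E Proof of Corollary 6.4

Extend $(\zeta_i)$ to a two-sided sequence. Let $\beta^*_\delta\ge\beta_\delta$ be defined from the two-sided fluctuation, so that it is stationary under integer shifts. Fix $\delta$, and let $(1-\rho)|u|\le\delta/2$. Hoeffding's inequality and a union bound give

$$\Pr\Big[\max_{[i,i+1]}\beta_\delta^*>y\Big]\le C'e^{-c'y},\tag{14}$$

with $C',c'>0$ independent of $i$ and $\rho$. In particular, Theorem 5.2(a) applies almost surely.

Put $\mu=(1-\rho)\,d\cdot u$. For $c\in[0,1)$, let

$$Z_c(\theta)=\max_{0\le\xi\le\theta}\big(d\cdot(X(\theta)-X(\xi))+c\mu(\theta-\xi)\big).$$

Up to a bounded error, $Z_c$ follows the recursion $z\mapsto(z+S)^+$ with independent bounded increments $S$. These have mean $-(1-c)\mu$ and variance $\rho^2\operatorname{Var}(d\cdot\zeta_0)$.

In the stationary regime, $z$ has a finite second moment, and $(z+S)^-$ is bounded with mean $(1-c)\mu$. Squaring the recursion gives $2(1-c)\mu\,\mathbb Ez=\mathbb ES^2-\mathbb E((z+S)^-)^2$. By the ergodic theorem, the time average of $Z_c$ is almost surely

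$$\frac{\operatorname{Var}(d\cdot\zeta_0)}{2(1-c)\mu}+O(1).$$

For $c>0$, inequality (10) gives $Z_0\le W_\pi\le Z_c+\Gamma$, where

$$\Gamma(\theta)=\sup_{\xi\le\theta}\big(C_1\beta^*_{\delta_1}(\xi)-c\mu(\theta-\xi)\big).$$

By (14) and a union bound, $\Pr[\Gamma(\theta)>y]=O(e^{-c''y}/\mu)$ for some $c''>0$. So the time average of $\Gamma$ is $O(\log(1/\mu))$.

Finally, Theorem 5.2(c) gives $|q-W_\pi\pi/\kappa|\le\varepsilon|\pi|W_\pi/\kappa+C_\varepsilon\beta_\delta^*$. By (14), the last term has a time average that is bounded as $\rho\to1$. Multiply by $1-\rho$, let $\rho\to1$, and then let $c$ and $\varepsilon$ tend to $0$. ∎
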